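\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Dev}{\operatorname{Dev}_{ce}}
\newcommand{\Rep}{\operatorname{Rep}_{ce}}
\DeclareMathOperator{\VFG}{VFG}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}

\title[Deforming convex projective manifolds with cusps]
{A short proof of the deformation theorem for convex projective manifolds with cusps}
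\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cooper, Long and Tillmann on deforming
properly convex manifolds that have compact strictly convex boundary and whose
ends are generalized cusps. The deformed cusps are constructed from their
invariant hyperplanes. They are attached to the rest of the manifold by taking
the minimum of two concave functions.
\end{abstract}

\maketitle

A convex subset $\Omega$ of $\RR P^n$ with non-empty interior is \emph{properly
convex} if its closure lies in an affine chart. A \emph{properly convex manifold}
is the quotient of such a set by a group of projective transformations acting
freely and properly discontinuously. The set $\Omega$ may contain part of its
frontier. This part, written $\partial\Omega$, covers the boundary of the
quotient, and that boundary is \emph{strictly convex} if $\partial\Omega$ contains
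no segment.

Koszul \cite{Kos1,Kos2} proved that, on a closed manifold, every representation
near the holonomy of a properly convex structure is again the holonomy of one.
Cooper, Long and Tillmann \cite{CLT} extended this to manifolds with strictly
convex boundary and with ends of the following kind. Our purpose is to give a
short proof of their theorem.

\begin{definition}
A properly convex manifold $B$ is a \emph{generalized cusp} if $\partial B$ is
compact and strictly convex, $B$ is homeomorphic to $\partial B\times[0,\infty)$,
and $\pi_1B$ is virtually nilpotent.
\end{definition}

Throughout, $M=A\cup B_1\cup\dots\cup B_r$ is a connected smooth manifold of
dimension $n\ge2$; the case $n=1$ is elementary. Here $A$ is a compact submanifold
with $\partial A=\partial M\sqcup\partial B_1\sqcup\dots\sqcup\partial B_r$. The
$B_i$ are disjoint connected submanifolds with $A\cap B_i=\partial B_i$. Each is
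homeomorphic to $\partial B_i\times[0,\infty)$ and has virtually nilpotent
fundamental group. For example, $M$ could be a compact manifold with some boundary
components deleted, and the $B_i$ collars of these.

Let $V=\RR^{n+1}$ and let $\Sn$ be the sphere of rays in $V$. We lift developing
maps to $\Sn$ and holonomies to $\SL_\pm(V)$. This loses nothing, since scalars
affect neither projective maps nor invariant flags. The space $\Dev(M)$ consists of
the developing maps of the properly convex structures on $M$ for which $\partial M$
is strictly convex and every $B_i$ is a generalized cusp. It has the topology of
$C^\infty$ convergence on compact subsets of $\interior\wt M$. Its image under the
holonomy map $\Hol$ is $\Rep(M)$. Given subgroups $H_i\le\pi_1B_i$ of finite index,
put
\[
\VFG_H(M)=\{\rho\in\Hom(\pi_1M,\SL_\pm(V)) :
\text{each $\rho(H_i)$ preserves a complete flag in $V$}\}.
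\]

\begin{theorem}[{\cite[(0.2) and (6.29)]{CLT}}]\label{main}
There are subgroups $H_i^0\le\pi_1B_i$ of finite index such that the following
holds for all subgroups $H_i\le H_i^0$ of finite index. The set $\VFG_H(M)$ is
semi-algebraic and contains $\Rep(M)$, and the map
\[
\Hol:\Dev(M)\longrightarrow\VFG_H(M)
\]
is continuous and open. In particular $\Rep(M)$ is open in $\VFG_H(M)$.
\end{theorem}

Shrinking the $H_i$ enlarges $\VFG_H(M)$. Hence $\Rep(M)\cap\VFG_H(M)$ is open in
$\VFG_H(M)$ for every choice of the $H_i$. Boundaries that are not smooth are dealt
with in (\ref{rough}).

One point in the statement needs comment. The proof in \cite{CLT} works with a fixed
subgroup $H_i$, called the \emph{core}; see (6.10) and (6.11) there. The definition
of \emph{virtual flag group} in that paper, read literally, lets the subgroup depend
on $\rho$, and on that reading the theorem is false. Indeed, the holonomy of a
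complete finite-area hyperbolic punctured torus is a limit of holonomies of tori
with one cone point of angle $2\pi/k$. These have finite, hence virtually
triangular, peripheral image, and they are not faithful. So the subgroups must be
fixed in advance, as they are in (\ref{main}).

Here is the idea of the proof. A projective manifold is properly convex if the cone
over it carries a suitable positive concave function $f$. Over a compact set such a
function survives small deformations, so the difficulty lies in the cusps. The
boundary of a cusp misses every invariant hyperplane, and none of its tangent
hyperplanes contains a fixed point. These two conditions are open. They force the
deformed boundary to be a convex hypersurface in a region $P$ cut out by the
invariant hyperplanes, and so it bounds a new cusp. A geometric mean $w$ of the
linear forms that define $P$ is concave and invariant. We choose $f$ so that it
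outgrows $w$ down the cusp. Then a multiple of $w$ crosses below $f$ within a compact
part of the cusp, and the minimum of the two is the function we need.

Section \ref{concave} constructs $f$ and gives a criterion for convexity. Section
\ref{nilpotent} studies hypersurfaces that satisfy the two open conditions, and
section \ref{cusps} shows that the boundary of a generalized cusp satisfies them.
The theorem is proved in section \ref{deform}. Two smoothing lemmas are postponed to
section \ref{smoothing}.

The proof in \cite{CLT} has two halves. One shows, by way of syndetic hulls, that
every generalized cusp contains a homogeneous one. The other blends convex functions
with cut-off functions, using uniform estimates from Benz\'ecri's compactness
theorem, and identifies the ends with the help of smoothing theory. None of this is
needed here, and no result of \cite{CLT} is assumed. We do not recover their theorem
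on homogeneous cusps (0.4), nor their extension theorem for more general ends (0.3).

Several ideas are borrowed. The use of a concave function on the cone is Koszul's.
The triangle argument in (\ref{criterion}) is adapted from Shima and Yagi \cite{SY}
and \cite[(3.1)]{CLT}. The function in (\ref{function}) is built from the convex hull
of an orbit in the dual cone, in the spirit of Epstein and Penner; see Cooper and
Long \cite{CL}. Lemma \ref{complete} is a variant of the theorem of Fried, Goldman
and Hirsch \cite{FGH} that a closed affine manifold with unipotent holonomy is
complete; see also Benoist \cite{Ben}. The flows in section \ref{nilpotent} are made
from the \emph{radial flows} of \cite{CLT}. Lemmas \ref{cell} and \ref{real} are short
forms of (6.6) and (6.12) there, and section \ref{smoothing} plays the role of their
section 8.

Cooper and Tillmann \cite{CT} have given a short proof for closed manifolds. Choi
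\cite{Choi} proves openness theorems under other hypotheses on the ends. The
classification of generalized cusps by Ballas, Cooper and Leitner \cite{BCL} and the
stability results of Weisman \cite{Wei} build on \cite{CLT}, and we do not use them.

\section{Concave Functions and Convexity}\label{concave}

The cone over $X\subset\Sn$ is written $\wh X\subset V\setminus0$.
\emph{Homogeneous} always means of degree one. The Hessian at $x$ of a smooth
homogeneous function annihilates $x$. The function is \emph{Hessian-concave} if this
Hessian is negative definite on $V/\RR x$ for every $x$. A smooth hypersurface in a
projective manifold is \emph{Hessian-convex} if it is locally, in an affine chart,
the graph of a function with positive definite Hessian. When it is the boundary of a
submanifold, we require the submanifold to lie on the convex side. Over a compact set,
both properties survive a $C^2$-small homogeneous change of coordinates.

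We use two classical results.

\begin{theorem}[Tietze, Nakajima; see \cite{BK}]\label{TN}
A connected, locally convex, relatively closed subset $Y$ of a convex set in $\RR^d$
is convex.
\end{theorem}

The usual statement has $Y$ closed in $\RR^d$. To reduce to it, join two given points
by a path in $Y$, intersect $Y$ with the convex hull of the path, and take the
component that contains the path.

\begin{theorem}[Koecher, Vinberg; see {\cite[I.3]{FK}}]\label{KV}
Let $C\subset V$ be the cone over an open properly convex set, and $C^*$ the dual
cone. Then
\[
f_C(x)=\Big(\int_{C^*}e^{-\ell(x)}\,d\ell\Big)^{-1/(n+1)}
\]
is a positive, Hessian-concave function on $C$, and it tends to $0$ at the frontier
of $C$.
\end{theorem}

Hessian-concavity is a restatement of the fact that $-\log f_C$ has positive definite
Hessian. The formula shows that $f_C$ increases with $C$, and that
$f_{gC}(gx)=f_C(x)$ for $g\in\SL_\pm(V)$.

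Call a positive homogeneous function \emph{strongly concave} if it is locally the
minimum of finitely many Hessian-concave functions. Such a function is not constant
on any segment. For it agrees with a Hessian-concave function on a subsegment, and
that function is strictly concave there unless the segment is radial, in which case
it is linear and non-constant.

\begin{lemma}\label{function}
Suppose $\Omega/\Gamma$ is a properly convex manifold and $C=\interior\wh\Omega$.
There is a $\Gamma$-invariant, strongly concave function $f$ on $C$ such that $f/f_C$
is a proper function on $\interior\Omega/\Gamma$.
\end{lemma}

\begin{proof}
Choose a linear form $m$ that is positive on $\cl C\setminus0$, and put
\[
f=f_C+\min_{\gamma\in\Gamma}\,m\circ\gamma .
\]
By (\ref{KV}) the set $\{m\le Rf_C\}$ is the cone over a compact set
$K_R\subset\interior\Omega$. Since $f_C$ is invariant, $m(\gamma x)\le Rf_C(x)$ if and
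only if $\gamma x\in\wh K_R$. The action is properly discontinuous, so locally the
minimum involves only finitely many $\gamma$. Moreover $\{f/f_C\le R+1\}$ is the image
of $K_R$.
\end{proof}

Suppose $X$ is a manifold without boundary and $D:X\to V$ is a local diffeomorphism.
We use $D$ as local coordinates on $X$. In particular, a \emph{segment} in $X$ is a
path $\alpha$ such that $D\circ\alpha$ is affine.

\begin{proposition}[convexity criterion]\label{criterion}
Let $Y\subset X$ be a connected, locally convex, codimension-$0$ submanifold that is a
closed subset. Let $F:Y\to(0,\infty)$ be continuous and locally concave. Suppose that
every segment $\alpha:[0,1)\to Y$ with $\inf F\circ\alpha>0$ converges as $t\to1$. Then
$D$ embeds $Y$ as a convex subset of $V$.
\end{proposition}

\begin{proof}
Fix $o\in\interior Y$. Let $U\subset V$ consist of the points $Dx$ such that $x$ is
joined to $o$ by a segment in $X$. Then $U$ is open and star-shaped about $Do$, and
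$Dx\mapsto x$ is a continuous section $\tau:U\to X$ of $D$. Let $U_0\subset U$ be the
open subset for which the segment lies in $\interior Y$. The hypothesis gives:
\begin{itemize}
\item[($*$)] if $[Do,z)\subset U_0$ and $F\circ\tau$ is bounded away from $0$ on it,
then $z\in U$ and $\tau z\in Y$.
\end{itemize}

\textbf{Claim.} $U_0$ is convex.
Given $a,b\in U_0$, let $T_s$ be the triangle with vertices $Do,a,b$, scaled by
$s\in[0,1]$ about $Do$. The condition $T_s\subset U_0$ is open in $s$ and holds for
$s=0$. Suppose it holds for all $s<t$. By concavity, $F\circ\tau$ is bounded below on
all these $T_s$ by its minimum on $[Do,a]\cup[Do,b]$. So ($*$) gives $T_t\subset U$ and
$\tau(T_t)\subset Y$. The side opposite $Do$ is a segment in $Y$ with endpoints in
$\interior Y$, so by local convexity it lies in $\interior Y$. Thus $T_t\subset U_0$,
and the claim follows.

Since $o$ is arbitrary, two consecutive segments in $\interior Y$ can always be
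replaced by one. Hence any two points of $\interior Y$ are joined by a segment in
$\interior Y$. So $D(\interior Y)=U_0$, and $\tau\circ D$ is the identity on
$\interior Y$.

Now let $x,y\in Y$ and $z\in[Dx,Dy]$. Then $z\in\cl U_0$, so $[Do,z)\subset U_0$.
Approximating $x$ and $y$ by interior points shows that
$F\circ\tau\ge\min(F(o),F(x),F(y))$ on $[Do,z)$. By ($*$), $z\in U$ and $z\in D(Y)$.
Thus $D(Y)$ is a convex subset of $U$, and by continuity $\tau\circ D$ is the identity
on $Y$.
\end{proof}

\section{Hypersurfaces with Nilpotent Holonomy}\label{nilpotent}

We begin with a standard fact.

\begin{lemma}\label{blocks}
Suppose $\Lambda<\GL(n+1,\CC)$ is nilpotent and preserves a complete flag. Then
$\CC^{n+1}$ is a direct sum of invariant \emph{blocks} $V_\lambda$, indexed by distinct
characters $\lambda$ called \emph{weights}, such that the only eigenvalue of
$\gamma\in\Lambda$ on $V_\lambda$ is $\lambda(\gamma)$.
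\end{lemma}

\begin{proof}
The Zariski closure $G$ of $\Lambda$ is nilpotent and triangular, and contains the
semisimple part $s$ of each of its elements. The unipotent elements of $G$ form a
connected normal subgroup $G_u$ that contains all commutators. The action of $s$ on the
Lie algebra of $G_u$ is semisimple, and it is unipotent because $G$ is nilpotent. So $s$
centralizes $G_u$. If $g\in G$ then $gsg^{-1}=us$ with $u\in G_u$, and uniqueness of the
Jordan decomposition gives $u=1$. Thus all these $s$ are central. Their joint
eigenspaces are the blocks.
\end{proof}

If $\Lambda<\GL(V)$ and its weights are real, then the blocks and their common
eigenvectors are given by real linear equations. So $V$ is a sum of real blocks, each
with a basis in which $\Lambda$ is upper-triangular.

Fix a decomposition $V=\bigoplus V_\lambda$ and an ordered basis of each block. Let
$\ell_\lambda$ be the last coordinate of $V_\lambda$. Let $\mathcal T$ be the group of
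block-diagonal matrices in which each block is upper-triangular with a constant positive
diagonal. Define
\[
P=\{\ell_\lambda>0\text{ for all }\lambda\}\subset\Sn,
\qquad
w=\prod_\lambda\ell_\lambda^{\,\dim V_\lambda/(n+1)} .
\]
The function $w$ is homogeneous, concave and positive on $\wh P$, and tends to $0$ at
the frontier. It is preserved by the elements of $\mathcal T$ with determinant $1$.

\begin{lemma}\label{complete}
Suppose $G$ acts freely, properly discontinuously and cocompactly on a connected
manifold $Y$ without boundary. Suppose $D:Y\to\wh P$ is a local diffeomorphism that is
equivariant for a homomorphism $G\to\mathcal T$. Then $D$ is a diffeomorphism.
\end{lemma}

\begin{proof}
List the basis block by block as $b_0,\dots,b_n$, with coordinates $x_0,\dots,x_n$. Put
$c_j=\ell_\lambda$ when $b_j\in V_\lambda$. For a vector field $\xi$ on $Y$, the condition
\[
dD(\xi)\equiv(c_j\circ D)\,b_j \pmod{b_0,\dots,b_{j-1}}
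\]
is convex and $G$-invariant. A partition of unity on $Y/G$ gives an invariant vector
field that satisfies it. Its flow $\phi_j^t$ is complete because $Y/G$ is compact.

Along this flow $x_i$ is constant for $i>j$, and $\dot x_j=c_j$. If $b_j$ is last in its
block then $c_j=x_j$, so $x_j$ sweeps out $(0,\infty)$. Otherwise $c_j$ is a positive
constant along the flow, so $x_j$ sweeps out $\RR$. Fix $y\in Y$ and put
\[
\Psi(t_0,\dots,t_n)=\phi_0^{t_0}\circ\dots\circ\phi_n^{t_n}(y).
\]
The coordinate $x_j$ of $D\circ\Psi$ depends only on $t_j,\dots,t_n$, and as a function of
$t_j$ it is a diffeomorphism onto the range just described. Hence
$D\circ\Psi:\RR^{n+1}\to\wh P$ is a diffeomorphism, and $D$ has a smooth section. The image
of this section is open and closed in $Y$, so it is all of $Y$.
\end{proof}

For the rest of this section, $\Delta$ acts freely, properly discontinuously and
cocompactly on a connected $(n-1)$-manifold $S$ without boundary. We are given
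$\sigma:\Delta\to\SL_\pm(V)$ and an equivariant immersion $\iota:S\to\Sn$ that is locally
strictly convex. We are also given a nilpotent normal subgroup $\Lambda\le\Delta$ of finite
index such that $\sigma(\Lambda)$ preserves a complete flag in $V$ and has positive
eigenvalues. An \emph{eigenvector} or \emph{eigenform} is a common eigenvector of
$\sigma(\Lambda)$ in $V$ or $V^*$. For $y\in S$, let $\eta_y$ be the unit linear form that
defines the tangent hyperplane at $y$ and is positive on the convex side.

\begin{definition}
The immersion $\iota$ is \emph{transverse} if, for every $y\in S$, no eigenform vanishes at
$\iota(y)$ and $\eta_y$ vanishes on no eigenvector.
\end{definition}

Suppose $\iota$ is transverse. Then each weight $\lambda$ has only one eigenvector $p_\lambda$
and one eigenform $\ell_\lambda$ up to scale, since two independent ones would have a
combination that violates the definition. As $S$ is connected, we may choose unit vectors
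with $\eta_y(p_\lambda)>0$ and $\ell_\lambda(\iota y)>0$ for all $y$. After rescaling a
triangular basis of $V_\lambda$, its last coordinate is $\ell_\lambda$ and its first vector
is a multiple of $p_\lambda$. This defines $\mathcal T$, $P$ and $w$.

The map $Z_\lambda(x)=\ell_\lambda(x)\,p_\lambda$ commutes with $\sigma(\Lambda)$. An
\emph{inward field} is the trace-free part $Z$ of a non-zero combination
$\sum a_\lambda Z_\lambda$ with all $a_\lambda\ge0$. Then $e^{sZ}$ lies in $\mathcal T$ and has
determinant $1$.

\begin{proposition}\label{structure}
Suppose $\iota$ is transverse and $Z$ is an inward field.
\begin{enumerate}
\item The map $(y,s)\mapsto e^{sZ}\iota(y)$ is a diffeomorphism $S\times\RR\to P$.
\item The image $E$ of $S\times[0,\infty)$ is the convex hull of $\iota(S)$.
\item The function $w$ is preserved by $e^{sZ}$ and by $\sigma(\Delta)$.
\item For each $\lambda$, the trace-free part of
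$\sum_{\gamma\in\Delta/\Lambda}\sigma(\gamma)Z_\lambda\sigma(\gamma)^{-1}$ is an inward field
that commutes with $\sigma(\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $Y$ consist of the triples $(y,v,s)$ with $y\in S$, with $v$ on the ray $\iota(y)$,
and with $s\in\RR$. Define $D:Y\to\wh P$ by $D(y,v,s)=e^{sZ}v$. This is a local
diffeomorphism because
\[
\eta_y(Zv)=\sum a_\lambda\,\ell_\lambda(v)\,\eta_y(p_\lambda)>0 .
\]
Apply (\ref{complete}) with $G=\Lambda\times\ZZ^2$, where the generators of $\ZZ^2$ act by
$v\mapsto2v$ and $s\mapsto s+1$.

(2) Identify $S$ with its image. The set $E$ is connected, closed in $P$, and lies on the
convex side of $S$. So it is convex by (\ref{TN}), and contains the convex hull $Q$ of $S$.
By strict convexity, $Q$ contains a neighborhood in $E$ of each point of $S$. By
cocompactness there is $\epsilon>0$ such that $e^{sZ}S\subset Q$ for $0\le s\le\epsilon$.
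Taking convex hulls gives $e^{sZ}Q\subset Q$ for these $s$, hence for all $s\ge0$. Thus
$E\subset Q$.

(3) and (4). The group $\Delta$ normalizes $\Lambda$, and preserves the hypersurface and its
convex side. So it permutes the blocks, and permutes the $p_\lambda$, $\ell_\lambda$ and
$Z_\lambda$ up to positive scalars. This gives (4). It also shows that $\Delta$ multiplies $w$
by a positive character. The character is trivial on $\Lambda$, and therefore trivial.
\end{proof}

\section{Generalized Cusps}\label{cusps}

In this section $B=\Omega/\Delta$ is a generalized cusp with smooth boundary. We put
$S=\partial\Omega$ and $C=\interior\wh\Omega$. Since $\partial B\hookrightarrow B$ is a homotopy
equivalence, $S$ is contractible.

\begin{lemma}\label{cell}
Suppose $\Lambda\le\Delta$ has finite index, and $U\subset\interior\Omega$ is
$\Lambda$-invariant and homeomorphic to $\RR^d$ with $d<n$. Then $d=n-1$ and $U/\Lambda$ is
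compact. In particular no point of $S$ lies in $\cl U$.
\end{lemma}

\begin{proof}
Both $U/\Lambda$ and the closed $(n-1)$-manifold $S/\Lambda$ are aspherical with fundamental
group $\Lambda$. Hence $H_{n-1}(U/\Lambda;\ZZ/2)\ne0$.
\end{proof}

\begin{lemma}\label{real}
Suppose $\Lambda\le\Delta$ is nilpotent, has finite index, and preserves a complete flag in
$\CC^{n+1}$. Then it preserves a complete flag in $V$.
\end{lemma}

\begin{proof}
We show that the weights in (\ref{blocks}) are real. Suppose $\mu=\lambda(\gamma)$ is not real.
After replacing $\gamma$ by a power, we may also assume $\operatorname{Re}\mu\le0$. Then
$q(t)=(t-\mu)(t-\bar\mu)$ has non-negative coefficients, so $q(\gamma)$ maps $C$ into $C$. But
$q(\gamma)^{n+1}$ kills $V_\lambda\oplus V_{\bar\lambda}$, so its image lies in the sum of the
other blocks. Thus a real $\Lambda$-invariant subspace of codimension at least $2$ meets $C$.
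This contradicts (\ref{cell}).
\end{proof}

It follows from (\ref{real}) and Mal'cev's theorem, recalled in section \ref{deform}, that
$\Delta$ has a subgroup of finite index that is triangular over $\RR$. The squares of its
elements generate a subgroup of finite index with positive eigenvalues. So there is a
subgroup $\Lambda$ of the kind considered in section \ref{nilpotent}.

\begin{proposition}\label{transverse}
For every such $\Lambda$, the inclusion of $S$ is transverse, and $\Omega\cap P=E$.
\end{proposition}

\begin{proof}
Let $y\in S$. By strict convexity, the tangent hyperplane at $y$ meets $\cl\Omega$ only at $y$.
Also $\Lambda$ does not fix $y$, since it is non-trivial and acts freely.

Suppose an eigenform $\ell$ vanishes at $y$. If $\ker\ell$ missed $\interior\Omega$, it would be
the tangent hyperplane, and $\Lambda$ would fix $y$. So $U=\ker\ell\cap\interior\Omega$ is an
invariant cell with $y$ in its closure. This contradicts (\ref{cell}).

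Suppose $\eta_y(p)=0$ for an eigenvector $p$. Neither $p$ nor $-p$ lies in $\cl C$, for
otherwise it would lie on the ray $y$, and $\Lambda$ would fix $y$. So the lines parallel to $p$
that meet $C$ do so in bounded intervals. The midpoints of these intervals form the cone over
an invariant set $U\subset\interior\Omega$. Projection along $p$ identifies this cone with an
open convex cone in $(V/\RR p)\setminus0$, so $U$ is an $(n-1)$-cell. The line parallel to $p$
through a point of the ray $y$ meets $\cl C$ only in that point, so nearby intervals shrink to
it. Thus $y\in\cl U$, which again contradicts (\ref{cell}).

Finally, $E\subset\Omega$ by (\ref{structure})(2). The connected set $P\cap\interior\Omega$
misses $S$ and meets $E$, so it lies in $E$.
\end{proof}

The cusp is \emph{minimal} if $\Omega=E$, that is, if $\Omega$ is the convex hull of its
boundary. A cusp that is not minimal can be cut off along a convex hypersurface (\ref{trim}),
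so only minimal cusps have to be deformed.

\section{Deforming the Manifold}\label{deform}

\begin{proof}[Proof of (\ref{main})]
Each $H_i$ is finitely generated. It preserves a flag exactly when some matrix conjugates its
generators into the upper-triangular group. So $\VFG_H(M)$ is semi-algebraic by the
Tarski--Seidenberg theorem. The map $\Hol$ is continuous because a projective map depends
continuously on the images of $n+2$ points in general position.

Mal'cev's theorem (see \cite{Weh}) gives $d=d(n)$ such that every solvable subgroup of
$\GL(n+1,\CC)$ has a subgroup of index at most $d$ that preserves a complete flag. Choose a
nilpotent subgroup of finite index in $\pi_1B_i$, and let $H_i^0$ be the intersection of its
subgroups of index at most $d$. If $H_i\le H_i^0$, then $\Rep(M)\subset\VFG_H(M)$ by
(\ref{real}).

It remains to prove openness. Let $\dev\in\Dev(M)$ have holonomy $\rho$, and let $\mathcal U$ be
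an open neighborhood of $\dev$ in $C^\infty(\interior\wt M,\Sn)$. Suppose $\rho_k\to\rho$ in
$\VFG_H(M)$. It suffices to show, for some $k$, that $\rho_k$ is the holonomy of an element of
$\mathcal U\cap\Dev(M)$. So we may pass to subsequences, and we always assume $k$ is large.
Identify $\wt M$ with its image $\Omega$, and $\Gamma=\pi_1M$ with $\rho(\Gamma)$. Put
$C=\interior\wh\Omega$, and let $f$ be given by (\ref{function}).

\medskip\noindent\textbf{Step 1: smoothing.}
By (\ref{round}), a $C^\infty$-small embedding of $M$ into its interior makes $\partial M$ and
every $\partial B_i$ Hessian-convex. The image of $B_i$ is closed in $M$, and by (\ref{TN}) it is
again a generalized cusp. If it is not minimal, apply (\ref{trim}) to it with a large compact
set. The result is an embedding $\kappa:M\to\interior M$, homotopic to the identity, with
$\dev\circ\wt\kappa\in\mathcal U$ and with the following properties.
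\begin{itemize}
\item The closure $M'$ of $\kappa(M)$ is a submanifold of $\interior M$ with compact
Hessian-convex boundary, and $M'\setminus\kappa(M)$ is a union of boundary components.
\item Each $\kappa(\partial B_i)$ is Hessian-convex.
\item Each $\kappa(B_i)$ either is a minimal cusp that is closed in $M$, or has compact closure.
\end{itemize}
We call the $\kappa(B_i)$ of the first kind the \emph{cusps of $M'$}. Removing their interiors
from $M'$ leaves a compact manifold $A'$.

\medskip\noindent\textbf{Step 2: the new coordinates.}
Choose a smooth function $\psi$ on $\interior\Omega$ whose $\Gamma$-translates form a locally
finite partition of unity. As in the Ehresmann--Thurston principle, define $D_k^0:C\to V$ by
\[
D_k^0(x)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}[x])\,\rho_k(\gamma)\,\gamma^{-1}x .
\]
This map is homogeneous and $\rho_k$-equivariant, and it converges to the inclusion in
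$C^\infty$ on compact sets.

Let $B=E/\Delta$ be a cusp of $M'$, with $S=\partial E$, and let $H_i\le\Delta$ be the given
subgroup. Choose a nilpotent normal subgroup $\Lambda\le\Delta$ of finite index inside the group
generated by the squares in $H_i$. Then $\rho(\Lambda)$ and $\rho_k(\Lambda)$ preserve complete
flags and have positive eigenvalues. By compactness of $\partial B$, the map $D_k^0$ induces a
Hessian-convex immersion $\iota_k:S\to\Sn$.

\textbf{Claim 1.} \emph{The immersion $\iota_k$ is transverse. If $w_k$ is the function $w$
associated to it, then there is $a>0$, independent of $k$, such that
$a^{-1}f\le w_k\circ D_k^0\le af$ on $\wh S$.}

Choose a compact set $L\subset\wh S$ that meets every orbit of $\Lambda\times\RR_{>0}$. A sequence
of unit eigenvectors, or unit eigenforms, of the groups $\rho_k(\Lambda)$ has a subsequence that
converges to one of $\rho(\Lambda)$. Now $S$ is transverse by (\ref{transverse}). So the numbers
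$|\ell(D_k^0y)|$ and $|\eta_{k,y}(p)|$ are bounded above and away from $0$, uniformly in $k$, in
$y\in L$, and in the unit eigenforms $\ell$ and unit eigenvectors $p$ of $\rho_k(\Lambda)$. Here
$\eta_{k,y}$ is the tangent form of $\iota_k$. The claim follows by invariance and homogeneity.

Thus (\ref{structure}) applies to $\iota_k$, and gives sets $E_k\subset P_k$. For each $k$, choose
a weight $\lambda$ of $\rho_k(\Lambda)$, and let $Z_k$ be the inward field made from it in
(\ref{structure})(4). Along a subsequence, $p_\lambda$ and $\ell_\lambda$ converge to an eigenvector
and an eigenform of $\rho(\Lambda)$, with a common weight and with the correct signs. So $Z_k$
converges to an inward field $Z$ for $S$ that commutes with $\Delta$. Define
\[
D_k^1(e^{sZ}y)=e^{sZ_k}D_k^0(y)\qquad(y\in\wh S,\ s\in\RR).
\]
By (\ref{structure}) this is a homogeneous, $\Delta$-equivariant diffeomorphism
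$\wh P\to\wh P_k$ that takes $\wh E$ to $\wh E_k$. It converges to the inclusion in $C^\infty$ on
compact sets.

Let $\beta$ be a smooth function on $M$ that equals $1$ on $B$ and vanishes outside a small
neighborhood of $B$. Replace $D_k^0$ by $\beta D_k^1+(1-\beta)D_k^0$ near $\wh E$, and extend
equivariantly. Doing this for every cusp of $M'$ gives a homogeneous, $\rho_k$-equivariant map
$D_k:C\to V$ that converges to the inclusion in $C^\infty$ on compact sets. It is a local
diffeomorphism over the cusps, and also over the compact set $A'$. In the coordinates $D_k$, the
hypersurfaces $\partial M'$ and $\kappa(\partial B_i)$ are still Hessian-convex.

\medskip\noindent\textbf{Step 3: the concave function.}
We keep the notation for the cusp $B$.

\textbf{Claim 2.} \emph{$f(e^{sZ}y)/f(y)\to\infty$ as $s\to\infty$, uniformly in $y\in\wh S$.}

We may assume $y\in L$. Let $C_0=\interior\wh E$. If $s\ge1$ then $e^{(s-1)Z}C_0\subset C$. Since
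$\det e^{sZ}=1$, this gives
\[
f_C(e^{sZ}y)\ \ge\ f_{C_0}(e^Zy),
\]
and the right side is bounded away from $0$ on $L$. The cusp $B$ is closed in $M$, so the points
$e^{sZ}y$ leave every compact subset of $M$. Hence $f/f_C\to\infty$ at these points, by
(\ref{function}). This proves the claim.

Choose $R$ so that $f(e^{RZ}y)>2a^2f(y)$ for all $y\in\wh S$. Put $W_k=2a\,w_k\circ D_k$ on
$\wh E$. By (\ref{structure})(3) this function is $\Delta$-invariant and $W_k(e^{sZ}y)=W_k(y)$. So
Claim 1 gives
\[
2f(y)\ \le\ W_k(e^{sZ}y)\ \le\ 2a^2f(y).
\]
Thus $W_k>f$ where $s=0$, and $W_k<f$ where $s=R$. Let $Y\subset C$ be the cone over the preimage
of $M'$. Define a $\Gamma$-invariant function on $Y$ by
\[
F_k=\begin{cases}
f&\text{over }A',\\
\min(f,W_k)&\text{over a cusp, where }0\le s\le R,\\
W_k&\text{over a cusp, where }s\ge R.
\end{cases}
\]
The formulas agree near $s=0$ and near $s=R$. The function $f$ is used only over a compact subset
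of $M$ that does not depend on $k$. Near this set $f$ is still strongly concave in the coordinates
$D_k$. Also $w_k$ is concave. Hence $F_k$ is continuous, positive, and locally concave in the
coordinates $D_k$.

\medskip\noindent\textbf{Step 4: convexity.}
Fix $k$. Let $X$ be an open neighborhood of $Y$ on which $D_k$ is a local diffeomorphism. The set
$Y$ is connected and locally convex. We check the hypothesis of (\ref{criterion}). Let
$\alpha:[0,1)\to Y$ be a segment with $\inf F_k\circ\alpha>0$. Being concave, $F_k\circ\alpha$ has a
finite limit $c>0$.

Suppose first that $\alpha$ eventually stays over a cusp. We may assume it stays in $\wh E$, where
$F_k\le W_k$. Then $w_k$ is bounded away from $0$ along $D_k\circ\alpha$, so the endpoint of this
straight segment lies in $\wh P_k$. The set $\wh E_k$ is closed in $\wh P_k$, and
$D_k:\wh E\to\wh E_k$ is a diffeomorphism. So $\alpha$ converges.

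Otherwise there are $t_j\to1$ with $\alpha(t_j)$ over $A'$, and $f(\alpha(t_j))\to c$. After passing
to a subsequence, there are $\gamma_j\in\Gamma$ such that $\gamma_j\alpha(t_j)$ converges to a point
$x\in Y$ over $A'$. Let $O\subset X$ be a closed coordinate ball centered at $x$, so small that $f$
is strongly concave on $O$ and $F_k=f$ on $O\cap Y$. If $\gamma_j\alpha[t_j,1)\subset O$ for some
$j$, then $\alpha$ converges. If not, then for large $j$ this segment has an initial piece in $O$
that ends on $\partial O$. A subsequence of these pieces converges to a radius of $O$ on which
$f\equiv c$. This contradicts strong concavity.

By (\ref{criterion}), $D_k$ embeds $Y$ as a convex cone. If the closure of this cone contained a
line, then every interior point would lie on a complete line inside the cone. The positive concave
function $F_k$ would be constant on that line, which is impossible at a point over $A'$. So $D_k$
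defines a properly convex structure on $M'$, with holonomy $\rho_k$ and with strictly convex
boundary. In this structure the closure of each $\kappa(B_i)$ is convex by (\ref{TN}). Deleting
strictly convex boundary components preserves convexity. Therefore
$\dev_k=[D_k]\circ\wt\kappa$ lies in $\Dev(M)$. Since $\dev_k\to\dev\circ\wt\kappa$, it lies in
$\mathcal U$ for large $k$.
\end{proof}

\section{Convex Smoothing}\label{smoothing}

It remains to prove the two lemmas used in Step 1. Fix a smooth convex function $\theta:\RR\to\RR$
with $\theta=0$ on $(-\infty,0]$ and $\theta'>0$ on $(0,\infty)$.

\begin{lemma}\label{round}
Suppose $S$ is a smooth, closed, locally strictly convex hypersurface in a projective manifold. Then
there are Hessian-convex hypersurfaces strictly on the convex side of $S$ that are arbitrarily close
to $S$ in $C^\infty$.
\end{lemma}

\begin{proof}
Near a given point, $S$ is the graph in an affine chart of a convex function $u$ on the unit ball,
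with $u(0)=0$ and $u>0$ elsewhere. Let $q(x)=\delta(1+|x|^2)$, with $\delta>0$ so small that $q<u$ on
the unit sphere. Replace $u$ by $u+\epsilon\,\theta(q-u)$. The Hessian of the new function is
\[
(1-\epsilon\theta')\,D^2u+\epsilon\theta'\,D^2q+\epsilon\theta''\,(dq-du)^2 .
\]
So for small $\epsilon>0$ the part of $S$ over $\{q>u\}$ moves to the convex side and becomes
Hessian-convex, and the rest does not move.

Choose finitely many such charts so that compact subsets of the sets $\{q>u\}$ cover $S$. Make the
moves one after another, each so small that the strict inequalities in the remaining charts persist.
At the end every point has moved.
\end{proof}

The next proof uses the Hilbert metric $d$ on the interior of a properly convex set. It is invariant
under projective automorphisms, its closed balls are compact, and it is at least a fixed multiple of
the spherical metric.

\begin{lemma}\label{trim}
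Suppose $B$ is a generalized cusp with smooth boundary that is not minimal, and $K\subset B$ is
compact. Then there is a compact submanifold $B'\subset B$ with $\partial B'=\partial B\sqcup S'$ and
$S'$ Hessian-convex, and a diffeomorphism $B\to B'\setminus S'$ that is the identity on $K$ and near
$\partial B$.
\end{lemma}

\begin{proof}
Use the notation of section \ref{cusps}. Since $\Omega\cap P=E\ne\Omega$, the set $\Omega$ contains a
point of the frontier of $P$. Some $\ell_0=\ell_{\lambda_0}$ vanishes at this point. The set
$\Sigma=\Omega\cap\ker\ell_0$ misses $S$. By (\ref{cell}), $\Sigma/\Lambda$ is compact and no other
$\ell_\lambda$ vanishes anywhere on $\Sigma$. So for small $\delta$ the other $\ell_\lambda$ are positive
on the closed $\delta$-neighborhood $N_\delta$ of $\Sigma$, and $N_\delta\cap\{\ell_0>0\}$ lies in $E$.
Its image in $E/\Lambda\cong(S/\Lambda)\times[0,\infty)$ is closed, is not compact, and has compact
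frontier. Hence it is a neighborhood of the end. By (\ref{structure}), for every $\lambda$,
\begin{equation}\tag{$**$}
e^{sZ_\lambda}E\subset N_\delta\qquad\text{for all large }s .
\end{equation}
It follows that $(E\cup\Sigma)/\Lambda$ is compact. So $E$ is open and closed in the connected set
$\Omega\cap\{\ell_0>0\}$, and therefore equals it.

Let $L$ be a compact subset of $\{\ell_0<0,\ d(\cdot,\Sigma)=1\}$ whose $\Lambda$-translates cover that
set. Choose a linear form $m$, positive on $\cl C\setminus0$, so small that $\ell=-\ell_0-m$ is positive
on $L$. Define
\[
h=\sum_{\gamma\in\Delta}\theta\Big(\frac{\ell\circ\gamma}{f_C}\Big).
\]

\textbf{Claim 1.} \emph{The sum is locally finite on $C$.}

Fix $x_0\in C\cap\wh E$. An accumulation point $z\in\Sn$ of $\Lambda[x_0]$ lies in $\cl E\setminus P$. So
$\ell_\lambda(z)=0$ for some $\lambda$, and $e^{sZ_\lambda}$ fixes $z$. By ($**$), $z\in\cl N_\delta$ for
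every $\delta$, so $\ell_0(z)=0$. Thus $\lambda_0(\gamma)/m(\gamma x_0)\to0$ as $\gamma\to\infty$ in
$\Lambda$. For $x$ in a compact subset of $C$ there is $\epsilon>0$ with $x-\epsilon x_0\in C$, and then
\[
\ell(\gamma x)\ \le\ \lambda_0(\gamma)\,|\ell_0(x)|-\epsilon\,m(\gamma x_0).
\]
This is negative for all but finitely many $\gamma\in\Lambda$. Since $\Lambda$ has finite index, the claim
follows.

The set $E$ is $\Delta$-invariant and $\ell<0$ on it, so $h=0$ on $E$. Hence $h$ defines a smooth function
on $B$ that vanishes near $\partial B$.

\textbf{Claim 2.} \emph{$h:B\to[0,\infty)$ is proper.}

Suppose the images of the points $x_j\in\Omega$ leave every compact subset of $B$. Then eventually
$\ell_0(x_j)<0$, and $d(x_j,\Sigma)\to\infty$. A segment from $\Sigma$ to $x_j$ crosses a
$\Lambda$-translate of $L$. After translating $x_j$, we may assume it crosses $L$. Work in the affine chart
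$m=1$. There $\ell=-1$ on $\Sigma$, so $\ell(x_j)\ge\min_L\ell>0$. The points $x_j$ approach the frontier of
$\Omega$, so $f_C(x_j)\to0$. Thus $h(x_j)\to\infty$, which proves the claim.

The function $(u,v)\mapsto v\,\theta(u/v)$ is convex for $v>0$, and is non-increasing in $v$. Since $f_C$ is
concave, it follows that $hf_C$ is convex. So for each $c>0$ the function $(c-h)f_C$ is Hessian-concave on
$C$, and it is positive somewhere. Hence $c$ is a regular value of $h$, and the hypersurface $\{h=c\}$ is
Hessian-convex with $\{h\le c\}$ on its convex side. By Claim 2, $\{h\ge1\}$ is diffeomorphic to
$\{h=1\}\times[1,\infty)$, with $h$ as the second coordinate. Take $c>2+\max_Kh$ and $B'=\{h\le c\}$, and
compress $[c-1,\infty)$ onto $[c-1,c)$.
\end{proof}

\begin{remark}\label{rough}
In (\ref{main}) boundaries are smooth, because developing maps are. For the set of holonomies this is no
restriction. Suppose $Q=\Omega/\Gamma$ is properly convex, and $\partial Q$ is compact and strictly convex but
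perhaps not smooth. Each point of $\partial\Omega$ lies in an arbitrarily small cap $\Omega\cap\{\ell>0\}$.
Choose finitely many small caps whose images cover $\partial Q$, and let $h$ be the sum of the functions
$\theta((\ell\circ\gamma)/f_C)$ over these $\ell$ and all $\gamma\in\Gamma$. The sum is locally finite,
vanishes away from $\partial Q$, and tends to $\infty$ at $\partial Q$. As above, $\{h\le1\}$ is convex and
has smooth Hessian-convex boundary.

A partition of unity gives a smooth vector field near the compact set $W=\partial Q\cup\{h\ge1\}$ whose lift
is everywhere directed towards a point of the convex set $\{h<1\}\subset\Omega$. This field enters $Q$ along
$\partial Q$. It strictly decreases $h$ on $W\setminus\partial Q$, because the functions $(c-h)f_C$ are
concave. So its flow lines make $W$ a collar, and $Q$ is homeomorphic to $\{h\le1\}$. Applying this to $M$
and to each $B_i$ gives a structure with smooth boundaries and the same holonomy, to which (\ref{main})
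applies.
\end{remark}

\end{document}
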